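# Local rigidity of product-form feature allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Battiston, Favaro, Roy and Teh classified the exchangeable feature probability functions $V_{n,k}\prod_l W_{m_l}U_{n-m_l}$ and asked about the class $V_{n,k}\prod_l W_{n,m_l}$. We determine this class and characterize it by much weaker hypotheses than were known. We classify all feature probability functions under which the number of features is a Markov chain, and show that one predictive number per step decides this property. We then prove that product form need only be assumed for samples whose feature sizes lie in a narrow window. The width of the window may grow arbitrarily slowly, but cannot be bounded.

## 1. Setting and previous results

A feature allocation $F$ of $\mathbb N$ is a multiset of nonempty subsets, called features, with each individual in finitely many of them. Let $F_n$ be its restriction to $[n]$. Let $K_n$ be the number of features of $F_n$, let $K_{n,m}$ be the number of size $m$, and put $Y_n=K_{n+1}-K_n$.

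Throughout, $F$ is random and has an *exchangeable feature probability function* (EFPF). That is, the features of $F_n$, listed in uniformly random order, equal $(A_1,\dots,A_k)$ with probability $\pi_n(|A_1|,\dots,|A_k|)$.

Broderick, Pitman and Jordan [3] proved that $F$ has an EFPF if and only if its law arises as follows. Draw jointly a number $\beta\ge0$ and at most countably many *frequencies* $p_j\in(0,1]$ with $\sum_jp_j<\infty$. Given these, each individual independently has feature $j$ with probability $p_j$, and also has a Poisson($\beta$) number of private features, called *dust*.

We assume $F$ is constructed in this way. Let $M=\#\{j:p_j=1\}$ be the number of *universal* features. Call $F$ *proper* if $\beta=M=0$ almost surely. Say that $F$ has *product form* if
$$\pi_n(m_1,\dots,m_k)=V_{n,k}\prod_{l=1}^kW_{n,m_l}\tag{1}$$
for some nonnegative arrays $V,W$.

The best previous results that I know of are the following.

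* **Battiston, Favaro, Roy and Teh [1, Theorem 1.1].** Suppose $W_{n,m}=W_mU_{n-m}$. Then, apart from limiting cases, $F$ is a mixture of Indian buffet processes over the mass parameter, or of beta–Bernoulli models over the dimension. The general case (1) is posed as a problem in [1, Section 3].
* **Beraha, Camerlenghi and Ghilotti [2, Theorem 4(ii)]**, following a question of Camerlenghi and Favaro [4]. They consider labelled models without dust and with $\sigma$-finite factorial moment measures. The entire predictive law of the new features depends on every sample only through $(n,K_n)$ if and only if the underlying point process is mixed Poisson or mixed binomial. For unlabelled allocations, which are our subject, their hypothesis is condition (a) of Theorem 2 below.

## 2. Results

Write $q=1-p$ and $\mu(g)=\int g\,d\mu$, with $0^0=1$. Put
$$b_{n,m}(p)=p^{m-1}q^{n-m},\qquad b_{n,\mathbf m}=b_{n,m_1}\otimes\dots\otimes b_{n,m_k}.$$
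For a probability measure $\Lambda$ on $[0,1]$, let $\Phi_n=\Lambda(1+q+\dots+q^{n-1})$. This increases to $\Phi=\Lambda(1/p)\in[1,\infty]$. Define laws $P_{\Lambda,z}$ and numbers $v_{n,k}(z)$ as follows.

* If $\Phi=\infty$, then $z\in[0,\infty)$. The frequencies form a Poisson process on $(0,1]$ with intensity $zp^{-1}\Lambda(dp)$, and $\beta=z\Lambda\{0\}$. Put $v_{n,k}(z)=z^ke^{-z\Phi_n}$.
* If $\Phi<\infty$, then $z\in\mathbb N_0$. There are $z$ independent frequencies with law $(p\Phi)^{-1}\Lambda(dp)$, and $\beta=0$. Put $v_{n,k}(z)=\frac{z!}{(z-k)!}\Phi^{-k}(1-\Phi_n/\Phi)^{z-k}$ for $k\le z$, and $0$ otherwise.

**Theorem 1.** *Formula (1) holds for infinitely many $n$ if and only if $F$ has law $\int P_{\Lambda,z}\,\eta(dz)$ for some probability measures $\Lambda,\eta$. It then holds for all $n$, with*
$$W_{n,m}=\Lambda(b_{n,m}),\qquad V_{n,k}=\eta(v_{n,k})/k!.$$
*The pair $(\Lambda,\eta)$ is unique unless $F$ is almost surely empty.*

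This answers the question in [1]. The models of [1] correspond to $\Lambda=\mathrm{Beta}(1-\alpha,\theta+\alpha)$, for which $\Phi=\infty$ exactly when $\alpha\ge0$. For proper $F$, Theorem 1 is close to [2]. The main new results are Theorems 2–4.

Call a law *elementary* if it is obtained as follows. Fix a probability measure $\Lambda$ on $[0,1)$ and an integer $d\ge0$. Draw $(M,Z)$, with $M\ge d$, according to
$$P(M=u,Z\in dz)=a_uz^{u-d}\eta(dz)\quad\text{if }\Phi=\infty,$$
$$P(M=u,Z=z)=a_u\zeta_{u+z}/z!\quad\text{if }\Phi<\infty.$$
Here $a,\zeta$ are nonnegative sequences and $\eta$ is a finite measure. Then add $M$ universal features to a sample from $P_{\Lambda,Z}$.

**Theorem 2 (one number suffices).** *For any $F$ with an EFPF, the following are equivalent.*

* (a) *For every $n$, the law of $Y_n$ given $F_n$ depends only on $K_n$.*
* (b) *$(K_n)$ is a possibly time-inhomogeneous Markov chain.*
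* (c) *For all large $n$, $P(Y_n=0\mid K_1,\dots,K_n)$ is a function of $K_n$.*
* (d) *For all large $n$, $E[Y_n\mid K_1,\dots,K_n]$ is a function of $K_n$.*
* (e) *The law of $F$ is a countable mixture of elementary laws under which $K_1$ has pairwise disjoint supports.*

*If $M=0$ almost surely, these conditions are equivalent to product form.*

The functions here and below may depend on $n$. The proviso $M=0$ is needed, as it is in the theorem of [2]. Indeed, an Indian buffet process with one universal feature added satisfies (a), but its frequencies are neither mixed Poisson nor mixed binomial.

Now fix a rational $c\in[0,1]$ and any sequence $h_n\to\infty$. Define the *window*
$$I_n=\{m:\ 2\le m\le n-1,\ |m-cn|\le h_n\}.$$
A *window sample* is a value of $F_n$ all of whose feature sizes lie in $I_n$. Consider three hypotheses, each imposed only for large $n$ and only on window samples.

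* **(P)** Formula (1) holds.
* **(C)** $P(Y_n=0\mid F_n)$ is a function of $K_n$.
* **(E)** $E[Y_n\mid F_n]$ is a function of $K_n$.

**Theorem 3 (local rigidity).** *If $F$ is proper, each one of* (P), (C), (E) *is equivalent to product form for all samples, and hence to the representation in Theorem 1.*

For example, it is enough to know (1) when every $m_l$ is within $\log\log n$ of $n/2$. When dust is allowed, exactly one further parameter appears.

**Theorem 4.** *Suppose $M=0$ almost surely. The following are equivalent.*

* (i) *For all large $n$, all $\mathbf m\in I_n^k$ and $j\in\{0,1\}$, we have $\pi_n(\mathbf m,1^j)=V_{n,k,j}\prod_lW_{n,m_l}$. Here $1^j$ denotes $j$ additional entries equal to $1$.*
* (ii) *Both* (C) *and* (E) *hold.*
* (iii) *There are a probability measure $\Lambda$ on $(0,1)$ and a random pair $(\beta,Z)$, with arbitrary joint law, such that $F$ is distributed as a sample from $P_{\Lambda,Z}$ together with dust at rate $\beta$.*
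* (iv) *For all $n$ and $\mathbf m$, we have $\pi_n(\mathbf m)=V_{n,k,k_1}\prod_lW_{n,m_l}$, where $k_1=\#\{l:m_l=1\}$.*
* (v) *For every $n$, the law of $Y_n$ given $F_n$ depends only on $(K_n,K_{n,1})$.*

Estimators of Good–Turing type predict $Y_n$ from the counts of rare features. The next result shows that no proper model can refine $K_n$ using only such counts.

**Corollary 5.** *Let $F$ be proper and let $n-r_n\to\infty$. Suppose that for all large $n$, $E[Y_n\mid F_n]$ is a function of $(K_n,K_{n,1},\dots,K_{n,r_n})$. Then $F$ has product form, and this expectation depends only on $K_n$. The same holds with $P(Y_n=0\mid F_n)$ in place of the expectation.*

This follows from Theorems 2 and 3 with $c=1$ and $h_n=n-r_n-1$.

**Proposition 6 (sharpness).**

1. *For every $h\ge1$ there is a proper $F$, not of product form, that satisfies* (P), (C) *and* (E) *for every choice of windows $I_n\subset\{2,\dots,n-1\}$ of diameter less than $h$.*
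2. *In Theorem 4(ii), neither* (C) *nor* (E) *can be omitted.*

**Credit for methods.** The proof of Theorem 1 combines the moment argument Pitman used for $\Lambda$-coalescents [8] with the classical thinning argument for mixed Poisson and binomial processes; see [5]. Campbell measures of the frequencies are used in [2]. The use of first-appearance times in Section 5 parallels Nacu's work on partitions [7].

## 3. Tools

### 3.1 A family of measures

Adjoin an index $*$ for dust, with $p_*=0$. Set $\xi_*=\beta$, and $\xi_j=p_j$ for the other indices. A tuple $\mathbf j=(j_1,\dots,j_k)$ is *admissible* if its entries other than $*$ are distinct. With $w(p)=-\log q$, put
$$\xi_{\mathbf j}=\prod_l\xi_{j_l},\qquad T_{\mathbf j}=\beta+\sum_{j\notin\mathbf j}w(p_j).$$
Thus $T_{\mathbf j}<\infty$ exactly when $\mathbf j$ contains every universal feature. For real $s\ge1$, define measures on $[0,1]^k$ by
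$$J_{s,k}(g)=E\sum_{\mathbf j\ \mathrm{admissible}}\xi_{\mathbf j}\,g(p_{j_1},\dots,p_{j_k})\,e^{-sT_{\mathbf j}},\qquad A_{s,k}(g)=J_{s,k+1}(g\otimes q^s).\tag{2}$$
They are symmetric in the $k$ coordinates. Let $\kappa(p)=w(p)/p$ and $\kappa(0)=1$, and read $\kappa q^s$ as $0$ at $p=1$.

**Lemma 7.** *These measures are finite, and $A_{s,k}$ and $J_{s+1,k}$ are absolutely continuous with respect to $J_{s,k}$. We have*
$$k!\,\pi_n(\mathbf m)=J_{n,k}(b_{n,\mathbf m}).\tag{3}$$
*For a sample of positive probability with sizes $\mathbf m$,*
$$P(Y_n=i\mid F_n)=\frac{J_{n+1,k+i}(b_{n,\mathbf m}\otimes(q^n)^{\otimes i})}{i!\,J_{n,k}(b_{n,\mathbf m})},\qquad E[Y_n\mid F_n]=\frac{A_{n,k}(b_{n,\mathbf m})}{J_{n,k}(b_{n,\mathbf m})}.\tag{4}$$
*For bounded measurable $g$,*
$$-\partial_sJ_{s,k}(g)=J_{s,k+1}(g\otimes\kappa q^s)\qquad(s>1),\tag{5}$$
$$J_{n+1,k}(g)=\sum_{i\ge0}\frac{(-1)^i}{i!}J_{n,k+i}(g\otimes(q^n)^{\otimes i})\qquad(n\ge2).\tag{6}$$

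*Proof.* Condition on $\beta$ and the frequencies, and record the index from which each listed feature comes. The probability of a given list with sizes $\mathbf m$ and indices $\mathbf j$ is
$$\frac1{k!}\,\xi_{\mathbf j}\,b_{n,\mathbf m}(p_{j_1},\dots,p_{j_k})\,e^{-nT_{\mathbf j}}.$$
Here the factorials in the Poisson probabilities cancel the orderings of identical dust features. Summing gives (3). In particular $J_{s,k}(1)\le J_{1,k}(1)=k!\,P(K_1=k)$, so the measures are finite.

In the rest of the proof, primed indices range over the admissible extensions of $\mathbf j$. We have
$$e^{-sT_{\mathbf j}}=e^{-sT_{\mathbf j\mathbf j'}}\prod_lq_{j'_l}^{\,s}.\tag{7}$$
Hence $A_{s,k}$ is obtained by inserting the factor $\sum_{j'}\xi_{j'}$ in the definition of $J_{s,k}$. Also $J_{s+1,k}\le J_{s,k}$. This proves absolute continuity.

Given the list and its indices, $Y_n$ has mean $\sum_{j'}\xi_{j'}$, and it equals $i$ with probability $\frac1{i!}\sum_{|\mathbf j'|=i}\xi_{\mathbf j'}e^{-T_{\mathbf j\mathbf j'}}$. With (7), this gives (4).

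When $T_{\mathbf j}$ is finite, it equals $\sum_{j'}\xi_{j'}\kappa(p_{j'})$. Differentiating (2), which is allowed because $J_{1,k}$ is finite, gives (5).

Finally,
$$\sum_i\frac{x^i}{i!}\sum_{|\mathbf j'|=i}\xi_{\mathbf j'}=e^{x\beta}\prod_{j\notin\mathbf j}(1+xp_j).$$
This equals $e^{-T_{\mathbf j}}$ at $x=-1$ and is at most $e^{T_{\mathbf j}}$ at $x=1$. So the sum of the absolute values in (6) is at most $J_{n-1,k}(|g|)$, and Fubini's theorem gives (6). ∎

Under $P_{\Lambda,z}$ we have
$$J_{n,k}=v_{n,k}(z)\,\Lambda^{\otimes k}.\tag{8}$$
For $\Phi<\infty$ this follows from independence, since each frequency satisfies $Eq^n=1-\Phi_n/\Phi$. For $\Phi=\infty$ it follows from $Ee^{-nT_\varnothing}=e^{-z\Phi_n}$ and the multivariate Mecke formula [6, Chapter 4]. That formula says that, for a Poisson process $\Psi$ of intensity $\rho$, the expected sum of $f(\mathbf p,\Psi\setminus\mathbf p)$ over $k$-tuples $\mathbf p$ of distinct points is $\int Ef(\mathbf p,\Psi)\,\rho^{\otimes k}(d\mathbf p)$.

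### 3.2 Laplace families

A *Laplace family* on a Borel set $B\subset[0,1]^k$ is a family of signed measures
$$S_s(g)=\int g(\mathbf p)\,e^{-(s-1)t}\,\sigma(d\mathbf p,dt),\qquad s\ge1,$$
where $\sigma$ is a finite signed measure on $B\times[0,\infty)$. Such families are closed under linear combinations, restrictions, the shift $s\mapsto s+1$, and tensor products (add the $t$ variables).

The family $J_{s,k}$ is Laplace, with $t=T_{\mathbf j}$. So is $A_{s,k}$, since the factor $q^{s-1}$ can be absorbed by replacing $t$ with $t+w(p)$.

We repeatedly use the fact that a compactly supported finite signed measure on $\mathbb R^k$ is determined by its moments. Applied in the variable $e^{-t}$, it gives:

**(U)** If $S_n(g)=0$ for all large integers $n$, then $S_s(g)=0$ for all $s\ge1$.

Write $\mu'\propto\mu$ if $\mu'$ is a scalar multiple of $\mu$. Call a nonnegative Laplace family *separable* if $S_s=S_s(1)\mu$ for one probability measure $\mu$. The zero family also counts as separable, with $\mu=0$. By (U), a nonnegative family with $S_{n+1}\propto S_n$ for all large $n$ is separable.

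**Lemma 8.** *Let $S$ be a Laplace family on $(0,1)^k$. If $S_n(b_{n,\mathbf m})=0$ for all large $n$ and all $\mathbf m\in I_n^k$, then $S=0$.*

*Proof.* Let $D$ be a denominator of $c$, and fix $\mathbf i\in\mathbb N_0^k$.

* If $c>0$, put $x_l=q_l/p_l$ and $m_l=cn-2-i_l$.
* If $c=0$, put $x_l=p_l/q_l$ and $m_l=2+i_l$.

Since $h_n\to\infty$, we have $\mathbf m\in I_n^k$ for all large multiples $n$ of $D$. Put
$$y=e^{-t}\prod_lp_l^cq_l^{1-c}\in(0,1],\qquad\psi=e^t\prod_l(x_l^2/p_l)>0.$$
The hypothesis gives $\int\psi\,\mathbf x^{\mathbf i}y^n\,d\sigma=0$ for $n=n_0,n_0+D,n_0+2D,\dots$, where $n_0$ depends on $\mathbf i$. These integrands equal $e^{-(n-1)t}b_{n,\mathbf m}$, so they are bounded.

Thus the image of the finite signed measure $\psi\,\mathbf x^{\mathbf i}y^{n_0}\sigma$ under $y^D$ has zero moments, and so vanishes. Integrating the bounded function $y^{j-n_0}\mathbf 1\{y\ge\varepsilon\}$ gives
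$$\int_{\{y\ge\varepsilon\}}\mathbf x^{\mathbf i}y^j\,\psi\,d\sigma=0\qquad\text{for all }\mathbf i\in\mathbb N_0^k,\ j\in\mathbb N_0,\ \varepsilon>0.$$
On $\{y\ge\varepsilon\}$, the functions $\psi$ and $x_l$ are bounded. The map $(\mathbf p,t)\mapsto(\mathbf x,y)$ is a homeomorphism onto its image. Hence $\psi\sigma$ vanishes on $\{y\ge\varepsilon\}$. Let $\varepsilon\downarrow0$. ∎

## 4. Proof of Theorem 1

Sufficiency, and the formulas for $V$ and $W$, follow from (3) and (8). For necessity we may assume $P(K_1\ge1)>0$, since otherwise $z=0$ works.

Formula (1) at level $n$ says that, given $K_n$, the listed features are independent with a common exchangeable law $Q_n$ that does not depend on $K_n$. Intersect the features with $[r]$, where $r<n$, and delete empty sets. This shows that the same holds at level $r$, with $Q_r$ the law of $A\cap[r]$ under $Q_n$, conditioned to be nonempty. So (1) holds at all levels. Each $Q_n$ is determined by the law of $F$.

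Normalize $W_{n,|A|}=Q_n(\{A\})/Q_n(\{A':1\in A'\})$. Then
$$W_{1,1}=1,\qquad W_{n,m}=W_{n+1,m}+W_{n+1,m+1}.$$
By de Finetti's theorem for binary sequences, $W_{n,m}=\Lambda(b_{n,m})$ for a unique probability measure $\Lambda$. If the original weights already had this form, the normalization leaves them unchanged.

Now $Q_n(\{A\})=W_{n,|A|}/\Phi_n$. Given $K_n$, the variable $K_r$ is therefore binomial with success probability $\Phi_r/\Phi_n$. For $0<u<1$ and $x=(1-u)\Phi_r$, this gives
$$Eu^{K_r}=E(1-x/\Phi_n)^{K_n}\qquad(n\ge r).$$

If $\Phi<\infty$, let $Z=\lim K_n\le\infty$. Then $Eu^{K_r}=E(1-x/\Phi)^Z$.

If $\Phi=\infty$, let $Z$ be a subsequential weak limit of $K_n/\Phi_n$ in $[0,\infty]$. Since $(1-x/\Phi_n)^{\Phi_nz}\to e^{-xz}$ uniformly in $z\in[0,\infty]$, we get $Eu^{K_r}=Ee^{-xZ}$.

In both cases, letting $u\uparrow1$ shows that $Z<\infty$ almost surely. Let $\eta$ be the law of $Z$. The law of $K_r$, and the law of $F_r$ given $K_r$, agree with those under $\int P_{\Lambda,z}\,\eta(dz)$. The last two formulas for $Eu^{K_r}$ also determine $\eta$. ∎

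## 5. Proof of Theorem 2

Since $K_1,\dots,K_n$ are functions of $F_n$, (a) implies (b). Clearly (b) implies (c) and (d). We introduce one more condition.

**(s)** Every family $J_{\cdot,k}$ is separable, say $J_{s,k}=J_{s,k}(1)\mu_k$.

**Step 1: each of (c) and (d) implies (s).** The history $(K_1,\dots,K_n)$ records the multiset $\{t_1,\dots,t_k\}$ of the minima of the features. We have
$$\sum_{A\subset[n],\ \min A=t}b_{n,|A|}=q^{t-1}.$$
Summing over lists, we see that (4) also holds for conditioning on the history, with $\bigotimes_lq^{t_l-1}$ in place of $b_{n,\mathbf m}$. For a history of probability zero, the numerators and denominators vanish. These monomials span the polynomials of degree less than $n$ in each variable.

Assume (c), and suppose $J_{\cdot,k}\ne0$, so that $J_{s,k}(1)>0$ for all $s$. For large $n$ there is a number $\alpha_{n,k}$ with $J_{n+1,k}(g)=\alpha_{n,k}J_{n,k}(g)$ for all these polynomials. So for each fixed polynomial $g$, the ratio $J_{n,k}(g)/J_{n,k}(1)$ eventually equals a constant $c_g$. By (U), $J_{s,k}(g-c_g)=0$ for all $s$. This gives (s).

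Assume (d). For each fixed polynomial $g$, the function
$$A_{s,k}(g)J_{s,k}(1)-A_{s,k}(1)J_{s,k}(g)$$
vanishes at all large integers, and so for all $s$ by (U). Using absolute continuity when $J_{s,k}=0$, we obtain
$$A_{s,k}\propto J_{s,k}\qquad\text{for all }s,k.\tag{9}$$
Iterating (9) gives $J_{n,k+i}(\,\cdot\otimes(q^n)^{\otimes i})\propto J_{n,k}$. By (6), $J_{n+1,k}\propto J_{n,k}$ for $n\ge2$. This gives (s).

**Step 2: (s) implies (a).** Let $g$ be bounded, with $\mu_k(g)=0$. Then $J_{s,k}(g)=0$ for all $s$. By (5), $\mu_{k+1}(g\otimes\kappa q^s)=0$ for all $s>1$. Since $\kappa q^2>0$ on $[0,1)$, uniqueness of moments shows that $\mu_{k+1}(g\otimes\cdot\,)$ vanishes on $[0,1)$.

Let $\nu_k$ be the restriction of $\mu_{k+1}(1\otimes\cdot\,)$ to $[0,1)$. For arbitrary bounded $g$, apply the above to $g-\mu_k(g)$. We find that $\mu_{k+1}=\mu_k\otimes\nu_k$ on $[0,1]^k\times[0,1)$, and that $\nu_k=0$ if $\mu_k=0$. By iteration,
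$$\mu_{k+i}=\mu_k\otimes\nu_k\otimes\dots\otimes\nu_{k+i-1}\quad\text{on }[0,1]^k\times[0,1)^i.\tag{10}$$
Insert this in (4). Since $q^n$ vanishes at $p=1$, the factor $\mu_k(b_{n,\mathbf m})$ cancels. This proves (a).

**Step 3: (e) implies (s).** Let $J^{(u)}_{n,j}$ be the measure (2) for the allocation with its universal features deleted, with the expectation restricted to $\{M=u\}$. Only tuples containing all the universal features contribute to (2). Hence
$$J_{n,u+j}(\{1\}^u\times\cdot\,)=u!\,J^{(u)}_{n,j}\quad\text{on }[0,1)^j.\tag{11}$$
By symmetry, these restrictions determine $J_{n,k}$.

For an elementary law, (8) gives
$$J^{(u)}_{n,j}=a'_u\,y_{n,u+j}\,\Lambda^{\otimes j},\tag{12}$$
where
$$\begin{aligned}a'_u&=a_u,&y_{n,k}&=\int z^{k-d}e^{-z\Phi_n}\,\eta(dz)&&\text{if }\Phi=\infty,\\ a'_u&=a_u\Phi^u,&y_{n,k}&=\Phi^{-k}\sum_{i\ge0}\frac{\zeta_{k+i}}{i!}\Big(1-\frac{\Phi_n}{\Phi}\Big)^i&&\text{if }\Phi<\infty.\end{aligned}\tag{13}$$
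So $J_{n,k}$ is a multiple of a measure that does not depend on $n$, and (s) holds. In a mixture as in (e), at most one component contributes to each $J_{\cdot,k}$, because $J_{1,k}(1)=k!\,P(K_1=k)$. So (s) holds for the mixture too.

**Step 4: (s) implies (e).** If $\nu_k\ne0$, then $\mu_k$ and $\mu_{k+1}$ are nonzero. Split $\{k:\mu_k\ne0\}$ into maximal intervals, called blocks, by joining $k$ to $k+1$ when $\nu_k\ne0$. By (10) and (11),
$$u!\,J^{(u)}_{n,j}=J_{n,u+j}(1)\,\mu_u(\{1\}^u)\,\nu_u\otimes\dots\otimes\nu_{u+j-1}.$$
Taking $n=1$ shows that $M$ and $K_1$ almost surely lie in the same block. It remains to show that the law of $F$ given $M\in B$ is elementary, for each block $B$.

Let $d=\min B$. Either $d=0$ or $\nu_{d-1}=0$, so symmetry gives $\mu_d(\{1\}^d)=1$. Symmetry in the last two coordinates of (10) shows that the nonzero $\nu_k$, $k\in B$, are multiples of one probability measure $\Lambda$ on $[0,1)$. If $B=\{d\}$, choose $\Lambda$ arbitrarily.

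Put $\Theta_k=\prod_{i=d}^{k-1}\nu_i(1)$. This is positive on $B$ and zero beyond $B$. Then (12) holds for $u\in B$ and all $j$, with
$$a'_u=\frac{d!\,\mu_u(\{1\}^u)}{u!\,\Theta_u},\qquad y_{n,k}=\frac{J_{n,k}(1)\,\Theta_k}{d!}.$$
In particular $a'_d=1$ and $P(M=d)>0$.

Given $M=d$, the non-universal features have product form with weights $\Lambda(b_{n,m})$. Theorem 1 therefore gives $y_{n,d+j}=\eta(v_{n,j})$ for a finite measure $\eta$. So $y$ has the form (13), where $\zeta_{d+i}=\Phi^d\,i!\,\eta\{i\}$ if $\Phi<\infty$.

Define $a_u$ from $a'_u$ by (13) for $u\in B$, and set $a_u=0$ otherwise. By the computation in Step 3, the elementary construction with these parameters has the same measures $J^{(u)}_{n,j}$ as $F$ for $u\in B$. By (3), it gives the law of $F$ restricted to $\{M\in B\}$. Dividing $a$ by $P(M\in B)$ proves (e).

Finally, if $M=0$ almost surely, then Step 4 with $d=0$ gives product form. Conversely, product form implies (s) by Theorem 1 and (8). ∎

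## 6. Proofs of Theorems 3 and 4

In this section $M=0$, so all the measures live on $[0,1)^k$. A superscript $\circ$ denotes restriction to $(0,1)^k$. Functions on $(0,1)^k$ are extended by zero. For such a function $g$, put
$$D_{s,k}(g)=J_{s,k+1}(g\otimes\mathbf 1_{\{0\}}).$$
If $F$ is proper, then $D=0$ and $J^\circ=J$. In general $b_{n,m}(0)=0$ for $m\ge2$, so $J$ and $J^\circ$ agree on $b_{n,\mathbf m}$ for $\mathbf m\in I_n^k$. The same holds for $A$ and $A^\circ$.

We aim at the following property.

**(∗)** There is a probability measure $\Lambda$ on $(0,1)$ with $J^\circ_{s,k}\propto\Lambda^{\otimes k}$ for all $s>1$ and $k\ge1$.

If $J^\circ_{1,1}=0$, there are almost surely no frequencies and (∗) is trivial. So in deriving (∗) we assume $J^\circ_{1,1}\ne0$.

**Step 1: consequences of (C) and (E).** Under (C), formula (4) shows that the Laplace family
$$J^\circ_{s+1,k}\otimes J^\circ_{s,k}-J^\circ_{s,k}\otimes J^\circ_{s+1,k}$$
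satisfies the hypothesis of Lemma 8 in dimension $2k$. It therefore vanishes. Integrating out the last $k$ coordinates gives $J^\circ_{s+1,k}\propto J^\circ_{s,k}$. Under (E), the same argument applies with $A^\circ_{s,k}$ in place of $J^\circ_{s+1,k}$. The case $J^\circ_{s,k}=0$ is covered by absolute continuity. Thus
$$\text{(C)}\ \Rightarrow\ \text{every }J^\circ_{\cdot,k}\text{ is separable},\qquad\text{(E)}\ \Rightarrow\ A^\circ_{s,k}\propto J^\circ_{s,k}\text{ for all }s,k.\tag{14}$$

**Step 2: (∗) follows from (i), and from (P) when $F$ is proper.** Put $\Lambda_s=J^\circ_{s,1}/J^\circ_{s,1}(1)$. Under (P), Lemma 8 applies to
$$J^\circ_{s,k}\otimes(J^\circ_{s,1})^{\otimes k}-(J^\circ_{s,1})^{\otimes k}\otimes J^\circ_{s,k}.$$
Hence $J^\circ_{s,k}\propto\Lambda_s^{\otimes k}$ for all $s$ and $k$.

We claim that $D_{s,1}\propto\Lambda_s$. This is trivial if $F$ is proper. Under (i), consider the Laplace family $R_s(g)=J_{s,2}(g\otimes q^{s-1})$ on $(0,1)$. Since $R_n(b_{n,m})=2\pi_n(m,1)$ for $m\ge2$, Lemma 8 applies to $R_s\otimes J^\circ_{s,1}-J^\circ_{s,1}\otimes R_s$. So $R_s\propto\Lambda_s$. The claim follows from
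$$D_{s,1}=R_s-J^\circ_{s,2}(\,\cdot\otimes q^{s-1}).$$

Now (5) gives
$$-\partial_sJ^\circ_{s,1}=D_{s,1}+J^\circ_{s,2}(\,\cdot\otimes\kappa q^s)\propto J^\circ_{s,1}.$$
By the quotient rule, $\partial_s\Lambda_s(g)=0$ for every bounded $g$ and $s>1$. This proves (∗).

**Proof of Theorem 3.** Product form implies (P), and it implies (C) and (E) by Theorem 2. Conversely, let $F$ be proper.

* (P) gives (∗), and hence product form by (3) and Theorem 1.
* (C) gives (s), by (14).
* (E) gives (9), by (14). This implies (s), as in Section 5.

Section 5 shows that (s) implies product form when $M=0$. ∎

We continue with Theorem 4.

**Step 3: (ii) implies (∗).** By (14), write $J^\circ_{s,k}=J^\circ_{s,k}(1)\mu^\circ_k$. Let $g$ be bounded on $(0,1)^k$, with $\mu^\circ_k(g)=0$. Formula (5) and the second part of (14) give, respectively,
$$D_{s,k}(g)+J^\circ_{s,k+1}(g\otimes\kappa q^s)=0,\qquad D_{s,k}(g)+J^\circ_{s,k+1}(g\otimes q^s)=0.$$
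Subtracting removes the dust term:
$$\mu^\circ_{k+1}\big(g\otimes(\kappa-1)q^s\big)=0\qquad(s>1).$$
Since $\kappa>1$ on $(0,1)$, uniqueness of moments gives $\mu^\circ_{k+1}(g\otimes\cdot\,)=0$. As before, $\mu^\circ_{k+1}$ is then the product of $\mu^\circ_k$ and its own last marginal. By symmetry and induction, every nonzero $\mu^\circ_k$ equals $(\mu^\circ_1)^{\otimes k}$.

**Step 4: (∗) implies (iii).** For bounded $g$ on $(0,1)^k$, put $H^j_{s,k}(g)=J_{s,k+j}(g\otimes\mathbf 1_{\{0\}}^{\otimes j})$. By (5) and symmetry,
$$H^{j+1}_{s,k}(g)=-\partial_sH^j_{s,k}(g)-H^j_{s,k+1}\big(g\otimes\kappa q^s\mathbf 1_{(0,1)}\big).$$
Induction on $j$, starting from (∗), shows that $H^j_{s,k}(g)=0$ for all $s>1$ whenever $\Lambda^{\otimes k}(g)=0$.

Let $J^{[x]}_{n,k}$ be the measure (2) for the dust-free allocation whose frequencies have their conditional law given $\beta=x$. Its mass is at most $k!$, and
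$$H^j_{n,k}(g)=E\big[\beta^je^{-n\beta}J^{[\beta]}_{n,k}(g)\big].$$
Let $n\ge2$ and $\Lambda^{\otimes k}(g)=0$. The signed measure $e^{-nx}J^{[x]}_{n,k}(g)\,P(\beta\in dx)$ has a finite exponential moment, and all its moments vanish. Its Fourier transform is analytic in a strip and has zero Taylor series, so the measure is zero.

Apply this to the countably many functions $g=b_{n,\mathbf m}-\Lambda^{\otimes k}(b_{n,\mathbf m})$ on $(0,1)^k$. For almost every $x$, the dust-free allocation given $\beta=x$ satisfies (1) for all $n\ge2$, with weights $\Lambda(b_{n,m})$. By Theorem 1, its law is $\int P_{\Lambda,z}\,\eta_x(dz)$. The formulas for $Eu^{K_r}$ in Section 4 show that $\eta_x$ is measurable in $x$. Giving $Z$ the conditional law $\eta_\beta$ proves (iii).

**Step 5: the remaining implications.** Under (iii), formulas (2) and (8) give
$$J_{n,k}=\sum_{U\subset[k]}E\big[\beta^{|U|}e^{-n\beta}v_{n,k-|U|}(Z)\big]\ \delta_0^{\otimes U}\otimes\Lambda^{\otimes([k]\setminus U)}.$$
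Recall that $b_{n,m}(0)=0$ for $m\ge2$. So each integral in (3) and (4) equals $\prod_{l:\,m_l\ge2}\Lambda(b_{n,m_l})$ times a factor that depends on $\mathbf m$ only through $(k,k_1)$. This proves (iv) and (v). Finally, (iv) implies (i), and (v) implies (ii). ∎

## 7. Proof of Proposition 6

**Part 1.** We may take $h$ to be an integer. The primes have density zero, so we can choose $L$ with
$$L-1>2\varpi+h+2,$$
where $\varpi$ is the number of primes $\ell\le L$. Let $G=\{1/L,\dots,(L-1)/L\}$. For $p\in G$, integers $n\ge1$ and $r\ge2$, and variables $u_*,u_0,\dots,u_h$, put
$$X_p=q^n\Big(1+u_*\frac pq+\Big(\frac pq\Big)^r\sum_{i=0}^hu_i\Big(\frac pq\Big)^i\Big).$$

Both $p$ and $q$ are products of integer powers of the primes $\ell\le L$. So $X_p$ is the value of a fixed real Laurent polynomial at the $2\varpi+h+2$ arguments
$$(\ell^n)_\ell,\quad(\ell^r)_\ell,\quad u_*,u_0,\dots,u_h.$$
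There are $L-1$ of these Laurent polynomials, which is more than the number of variables. They are therefore algebraically dependent. So there is a nonzero real polynomial $R((x_p)_{p\in G})$ with $R((X_p))=0$ for all $n$, $r$ and $u$. After multiplying $R$ by $x_{1/L}-x_{2/L}$, we may assume that it also vanishes whenever $x_{1/L}=x_{2/L}$.

Let $F'$ have $N_p$ features of frequency $p$ for each $p\in G$, where the $N_p$ are independent Poisson(1). It has product form by Theorem 1. Define $F$ in the same way, but give $(N_p)$ the generating function
$$\exp\Big(\sum_p(x_p-1)\Big)+\varepsilon R(x).$$
For small $\varepsilon>0$ this is a probability generating function. Indeed, only finitely many positive coefficients are perturbed, and $R(1,\dots,1)=0$.

Take the coefficient of $u_*^{k_*}\prod_iu_i^{k_i}$ in $E\prod_pX_p^{N_p}$ and multiply it by $n^{k_*}\prod_i\binom n{r+i}^{k_i}$. The result is the probability that the sample consists exactly of $k_*$ singletons and $k_i$ features of size $r+i$, for $0\le i\le h$.

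Since $R((X_p))=0$, the EFPFs of $F$ and $F'$ agree whenever the sizes other than $1$ differ by at most $h$. This covers all samples in a window of diameter less than $h$, and all their extensions by one individual. So $F$ inherits (P), (C) and (E) from $F'$.

Suppose $F$ had product form. The frequencies and $\beta$ are recoverable from $F$ by the law of large numbers. Since $F$ has finitely many frequencies and no dust, Theorem 1 applies with $\Phi<\infty$. So, given $\sum_pN_p$, the vector $(N_p)$ is multinomial, with cell probabilities that do not depend on the total.

Totals larger than $\deg R$ show that these probabilities are uniform. Hence $R$ is a polynomial in $\sum_px_p$. As $R$ vanishes whenever $x_{1/L}=x_{2/L}$, it is zero. This is a contradiction.

**Part 2.** Choose $(p,p')=(1/3,2/3)$ or $(2/3,1/3)$ by a fair coin. Take a Poisson(1) number of features of frequency $p$. Independently, let $\beta=w(p')N'$, where $N'$ is Poisson with mean $\lambda(p')$.

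Condition on the coin and on a sample of size $n$ without singletons. The number of unseen features of frequency $p$, and the variable $N'$, are then independent Poisson variables with means $q^n$ and $\lambda(p')(q')^n$. So the conditional probability that $Y_n=0$, and the conditional mean of $Y_n$, are respectively
$$\exp\big(-pq^n-\lambda(p')\,p'(q')^n\big)\qquad\text{and}\qquad pq^n+\lambda(p')\,w(p')(q')^n.$$
If $\lambda=1$, the first does not depend on the coin, so (C) holds. If $\lambda(p')=p'/w(p')$, the second does not depend on the coin, so (E) holds.

In both models all the frequencies are equal, and with positive probability there are at least two of them. Under (iii), this would force $\Lambda$ to be a point mass. But both $1/3$ and $2/3$ occur with positive probability, so (iii) fails. ∎
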